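\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,tikz,hyperref}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand\HH{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{rem}{Remark}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{hublem}{Hub Lemma}
\newenvironment{clmproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\title{Recognizing Squares of Graphs with Bounded Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovach, Heggernes, Kratsch, Lima, and Paulusma showed that squares of graphs
with pathwidth at most 2 can be recognized in polynomial time, and asked about
larger bounds on the pathwidth. We settle every case: recognizing squares of
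graphs with pathwidth at most $k$ takes polynomial time when $k\le 3$, and is
NP-complete when $k\ge 4$. For treewidth, we show that the problem is polynomial
when $k=2$ and NP-complete when $k\ge 4$. The algorithms rest on a structural
lemma. If $H$ is a minimal square root of $G$ with bounded treewidth, then each
cut of bounded rank in $G$ has a bounded set $Z$ such that every edge of $H-Z$
across the cut meets $\{v:|N_H(v)\cap Z|\ge 2\}$.
\end{abstract}

\section{Introduction}
Two distinct vertices are adjacent in the \emph{square} $H^2$ of a graph $H$
when their distance in $H$ is at most 2. If $G=H^2$, then $H$ is a \emph{root}
of $G$. A root is \emph{minimal} if deleting any of its edges changes its
square. Squaring can destroy much information; for example, every connected
$n$-vertex graph with diameter at most 2 is a root of $K_n$. Motwani and
Sudan~\cite{MS} proved that it is NP-complete to decide whether a graph has a
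root.

The problem often becomes easy when the root must resemble a tree. Polynomial
algorithms are known for roots that are trees~\cite{LS}, that are
cacti~\cite{GKPS}, or that have maximum degree at most 1 after a bounded number
of vertices are deleted~\cite{GLP}. Golovach, Heggernes, Kratsch, Lima, and
Paulusma~\cite{GHKLP} gave such algorithms for outerplanar roots and for roots
with pathwidth at most 2. They asked whether this extends to every bound on the
pathwidth and, more broadly, to every sparse class. Dvo\v{r}\'ak, Lahiri, and
Moore~\cite{DLM} answered the broader question negatively, using graphs that
become planar when 6 vertices are deleted. But their roots have unbounded
treewidth, so the question for bounded width remained open. We answer it with
two theorems.

\begin{thm}
\label{hard-thm}
Fix $k\ge 4$. It is NP-hard to distinguish graphs that have a root with
pathwidth at most $k$ from graphs all of whose roots have a $K_{k+2}$-minor.
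\end{thm}

\begin{thm}
\label{easy-thm}
Let $\HH$ be one of the following classes.
\begin{enumerate}
\item[(a)] The graphs with pathwidth at most $k$, for a fixed $k\le 3$.
\item[(b)] The graphs with treewidth at most 2.
\item[(c)] The graphs with treewidth at most $k$ and no $K_{2,t}$-subgraph, for
fixed $k$ and $t$.
\end{enumerate}
We can decide in polynomial time whether a given graph has a root in $\HH$.
\end{thm}

\begin{cor}
Recognizing squares of graphs with pathwidth at most $k$ takes polynomial time
if $k\le 3$, and is NP-complete for each $k\ge 4$. Recognizing squares of graphs
with treewidth at most $k$ is also NP-complete for each $k\ge 4$.
\end{cor}
\begin{proof}
A root, together with a decomposition of it, certifies membership in NP.
Treewidth is at most pathwidth, and a graph with a $K_{k+2}$-minor has treewidth
more than $k$. Now apply Theorems~\ref{hard-thm} and~\ref{easy-thm}.
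\end{proof}

Our approach comes from Cranston's description~\cite{Cranston} of big cliques in
squares of planar graphs. He proved that if $H$ is planar with maximum degree at
most $D$, where $D\ge 19$, then each maximal clique of $H^2$ with at least $D+20$
vertices equals $\{v:|N[v]\cap\{x,y,z\}|\ge 2\}$ for some $x,y,z$. The idea is
that, in a sparse graph, big sets can be pairwise within distance 2 only through
a few \emph{hubs}, and that the vertices to watch are those adjacent to two hubs.
We carry this idea from cliques over to cuts.

A \emph{cut} is a set $X$ of vertices, and an edge is \emph{across} $X$ if it has
exactly one end in $X$. A cut $X$ is \emph{$r$-simple} in a graph if the vertices
of $X$ have at most $r$ distinct neighborhoods outside $X$.

\begin{hublem}
For all $k$ and $r$ there is a constant $c$ as follows. If $H$ has treewidth at
most $k$ and $X$ is $r$-simple in $H^2$, then some set $Z$ of at most $c$
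vertices has both of these properties.
\begin{enumerate}
\item[(i)] For each edge $ab$ of $H^2$ across $X$, some $a,b$-path in $H$ of
length at most 2 meets $Z$.
\item[(ii)] If $H$ is a minimal root, then each edge of $H-Z$ across $X$ has an
end in $\{v:|N_H(v)\cap Z|\ge 2\}$, and its two ends have distinct neighborhoods
in $Z$.
\end{enumerate}
\end{hublem}

So the only way for a minimal root to hide a big matching across a simple cut is
to use common neighbors of pairs of hubs. With pathwidth 4, such a matching can
encode bin packing. With pathwidth 3, it suffices to count its edges of each of
boundedly many types.

We use finite simple graphs and the usual definitions of treewidth and pathwidth.
A \emph{layout} of a set $V$ is a rooted binary tree with leaf set $V$. For a
node $t$, let $V_t$ be the set of leaves at or below $t$; these sets are the
\emph{cuts} of the layout. A layout is $r$-simple if all its cuts are. We need
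two known results. The first restates the approximation algorithm for rank-width,
since an $r$-simple cut has rank at most $r$, and a cut of rank $\rho$ over
$\mathrm{GF}(2)$ is $2^\rho$-simple.

\begin{lemA}[\cite{OS}]
Fix $r$. Given a graph, in polynomial time we can either find a
$2^{3r+1}$-simple layout of its vertices or conclude that it has no $r$-simple
layout.
\end{lemA}

The second concerns a multiset of context-free productions. Each symbol is
\emph{reachable} from itself; and if the left side of a production is reachable,
then so are that production and all symbols on its right side. The
\emph{imbalance} of a nonterminal is its number of occurrences on left sides
minus its number on right sides.

\begin{lemB}[\cite{Esparza}]
Fix a finite multiset of context-free productions, all reachable from a
nonterminal $N_0$. If $N_0$ has imbalance 1 and every other nonterminal has
imbalance 0, then some derivation tree from $N_0$, with only terminals at its
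leaves, uses precisely this multiset of productions.
\end{lemB}

\section{Proofs}
We begin with Theorem~\ref{hard-thm}, for which we use a device of Motwani and
Sudan~\cite{MS}. To add a \emph{tail} at a vertex $v$ is to add a path
$vt_1t_2t_3$ with $t_1,t_2,t_3$ new.

\begin{rem}
\label{tail-rem}
Suppose that $F$ has a tail at $v$, that $d_F(v)\ge 2$, and that each $t_i$ has
the same neighbors in $G$ as in $F^2$. Now each of $v,t_1,t_2,t_3$ has the same
neighbors in every root $H$ of $G$ as in $F$.
\end{rem}
\begin{proof}
If $t_1t_3\in E(H)$, then $N_H[t_1]\subseteq N_G[t_3]=\{t_1,t_2,t_3\}$. This
gives $N_G[t_1]\subseteq N_G[t_2]$, which contradicts $d_F(v)\ge 2$. Thus
$N_H(t_3)=\{t_2\}$. Now $N_G[t_3]$ determines $N_H(t_2)$, next $N_G[t_2]$
determines $N_H(t_1)$, and finally $N_G[t_1]$ determines $N_H(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard-thm}.]
Consider positive integers $n_1,\ldots,n_m,\ell,B$, written in unary, with
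$\sum n_i=\ell B$. A \emph{packing} is a partition of the $n_i$ into $\ell$
groups, each with sum $B$. Deciding whether a packing exists is NP-complete,
since this includes \textsc{3-Partition}~\cite{GJ}. We build a graph $F$ in three
steps; see Figure~\ref{hard-fig}.

The \emph{frame} has adjacent vertices $x$ and $y$, vertices
$b_1,\ldots,b_\ell$, and disjoint cliques $C_1,\ldots,C_{\ell-1}$, each of size
$k-1$. Join $x$ and $y$ to the rest of the frame. For each $j<\ell$, choose
$c_j\in C_j$, join $b_j$ to all of $C_j-c_j$, and join $b_{j+1}$ to $c_j$. Add a
tail at each vertex of the frame.

Next, for each $j\le\ell$, add $B$ vertices, each adjacent to $x$, $y$, and
$b_j$. These are the \emph{slots} of $b_j$.

Finally, \emph{item} $i$ has \emph{centers} $p_0,\ldots,p_{n_i}$. For each $h$
with $1\le h\le n_i$, it also has two \emph{ports}, one adjacent to $p_{h-1}$ and
the other to $p_h$; this nonadjacent pair is a \emph{demand}. Join $p_h$ and its
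ports to $x$ if $h$ is even, and to $y$ if $h$ is odd. Attach a leaf to each
center. This completes $F$. Form $G$ from $F^2$ by adding each demand as an edge.
Note that a port in $N_F(x)$ and a port in $N_F(y)$ are adjacent in $G$ only if
they form a demand.

\begin{figure}[!h]
\centering
\begin{tikzpicture}[thick, scale=.8,
vx/.style={circle, draw, fill=white, inner sep=0pt, minimum size=6pt}]
\foreach \i in {0,1,3,4,5,7,8} \node[vx] (v\i) at (\i,0) {};
\foreach \i in {2,6} \node[vx, fill=black] (v\i) at (\i,0) {};
\foreach \i/\h in {0/0,4/1,8/2}
{
\node[vx] (l\i) at (\i,-.8) {};
\draw (v\i) -- (l\i);
\node at (\i,.4) {\footnotesize $p_{\h}$};
}
\draw (v0) -- (v1) (v3) -- (v4) -- (v5) (v7) -- (v8);
\draw[dashed] (v1) -- (v2) -- (v3) (v5) -- (v6) -- (v7);
\node[vx] (b) at (4,2) {};
\node[vx] (c1) at (9,2.6) {};
\node[vx] (c2) at (9,1.4) {};
\node[vx] (c3) at (10,2) {};
\node[vx] (bb) at (12,2) {};
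\draw (v2) -- (b) -- (v6) (c1) -- (b) -- (c2) -- (c1) -- (c3) -- (c2) (c3) -- (bb);
\node at (4,2.45) {\footnotesize $b_j$};
\node at (10.1,2.4) {\footnotesize $c_j$};
\node at (12,2.45) {\footnotesize $b_{j+1}$};
\end{tikzpicture}
\caption{An item with $n_i=2$ using two slots (black) of $b_j$, when $k=4$. Solid
edges lie in $F$, and dashed edges are added to form a root. We omit $x$, $y$,
and the tails.\label{hard-fig}}
\end{figure}

\begin{clm}
If a packing exists, then $G$ has a root with pathwidth at most $k$.
\end{clm}
\begin{clmproof}
Match the demands of the items in group $j$ with the slots of $b_j$. Form $H$
from $F$ by joining each slot to both ports of its demand. In $F$, each slot is
already within distance 2 of all of $N_F[x]\cup N_F[y]$, and each port is within
distance 2 of $x$, $y$, and every $b_j$. So the only edges of $H^2$ outside $F^2$
are the demands, and $H^2=G$.

It suffices to give a path decomposition of $H-\{x,y\}$ with bags of size at most
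$k-1$; recall that $k-1\ge 3$. A path or a caterpillar can be swept with bags of
size 2. First sweep the tails of $x$ and $y$. Now do the following for each $j$
in turn. Keeping $b_j$ in each bag, sweep its tail and each item of group $j$,
which forms a caterpillar together with its slots. If $j<\ell$, then pick
$c'\in C_j-c_j$ and, still keeping $b_j$, sweep the tail of $c'$ toward $c'$. Use
the bag $(C_j-c_j)+b_j$, and next the bag $C_j$. Dropping $c'$ frees one place,
with which we sweep outward along the tails of $C_j-\{c_j,c'\}$, one at a time,
until only $c_j$ remains. Add $b_{j+1}$, and keep it while sweeping outward along
the tail of $c_j$.
\end{clmproof}

Now let $H$ be any root of $G$. Call $v$ \emph{fixed} if $N_H(v)=N_F(v)$. By
Remark~\ref{tail-rem}, all vertices of the frame and tails are fixed.

\begin{clm}
\label{slot-clm}
All centers are fixed. The two ports of each demand have a slot as a common
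neighbor in $H$, and no slot serves two demands in this way.
\end{clm}
\begin{clmproof}
Let $p$ be a center with leaf $p'$, say with $p\in N_F(x)$. Each $v\in N_H(p')$
has $N_H[v]\subseteq N_G[p']=N_F[p]$, and $v\ne x$ since $x$ is fixed. Suppose
that $v$ is a port, with demand $vw$. Since $w\notin N_F[p]$, the ports $v$ and
$w$ have a common neighbor in $N_F[p]-v$. The only neighbor of $w$ in $G$ that
lies in this set is $x$, but $xw\notin E(H)$. Thus $N_H(p')=\{p\}$, and
$N_H[p]=N_G[p']=N_F[p]$. So all vertices are fixed, except perhaps for ports and
slots.

Let $uw$ be a demand. Since $w$ is not adjacent in $G$ to the center of $u$, we
have $uw\notin E(H)$. So $H$ has no edge from a port in $N_F(x)$ to a port in
$N_F(y)$. Hence $u$ and $w$ have a common neighbor in $H$, and it is not a port.
It is not fixed, since $u$ and $w$ have no common neighbor in $F$. So it is a
slot. If it also served a demand $u'w'$, with $u,u'\in N_F(x)$, then $uw'$ would
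be an edge of $G$, a contradiction.
\end{clmproof}

By Claim~\ref{slot-clm}, the $\ell B$ demands are matched with the $\ell B$
slots. If each item uses slots of only one $b_j$, then we get a packing.
Otherwise some item, together with its slots, induces a connected subgraph
adjacent to both $b_j$ and $b_{j'}$, where $j<j'$. Add to this subgraph $b_j$ and
$b_{j+1},C_{j+1},\ldots,C_{j'-1},b_{j'}$. The result is connected, avoids the
$(k+1)$-clique $C_j\cup\{x,y\}$, and is adjacent to each vertex of that clique.
So if no packing exists, then every root of $G$ has a $K_{k+2}$-minor.
\end{proof}

We turn to the Hub Lemma. From here on $G=H^2$ and $V=V(H)$, and neighborhoods
and distances refer to $H$ unless we say otherwise. Fix a linear order on $V$.
Let $D_v$ be the vertex set of the component containing $v$ after all vertices
before $v$ are deleted. Let $U(v)$ be the set of vertices outside $D_v$ with a
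neighbor in $D_v$; all of these precede $v$. Let $U[v]:=U(v)\cup\{v\}$ and
$W(v):=U[U[v]]$, where we extend such notation to sets by taking unions. The
\emph{width} of the order is $\max|U(v)|$.

Given a rooted tree decomposition of width $k$, order the vertices by the depths
of their top bags. Now $U[v]$ lies in the top bag of $v$. So this order has width
at most $k$, and $|W(v)|\le (k+1)^2$.

A vertex $z$ \emph{links} distinct vertices $a$ and $b$ if
$\dist(a,z)+\dist(z,b)\le 2$. A set $Z$ \emph{controls} a cut if the ends of each
edge of $G$ across the cut are linked by a vertex of $Z$. It \emph{covers} the
cut if each edge of $H$ across the cut has an end in $Z$. A set that covers a cut
also controls it.

\begin{rem}
\label{link-rem}
If $z$ links $a$ and $b$, then the first vertex $z^*$ that links $a$ and $b$ lies
in $W(z)$.
\end{rem}
\begin{proof}
The vertices linking $a$ and $b$ are $a$, $b$, and their common neighbors. So
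either $z^*\in N[z]$, and we are done, or $z$ and $z^*$ have a common neighbor
$v$ that comes after $z^*$. If $v$ comes after $z$, then $z^*\in U(z)$. Otherwise
$v\in U(z)$ and $z^*\in U(v)$.
\end{proof}

\begin{proof}[Proof of the Hub Lemma.]
Fix an order of width at most $k$, and let $m:=(k+1)^2$. Partition $X$ into at
most $r$ classes, according to neighborhoods in $G$ outside $X$. Let $A$ be a
class, and let $B$ be its neighborhood outside $X$. For $a\in A$ and $b\in B$,
let
\begin{align*}
L(a)&:=\{(z,i): z\in W(a) \text{ and } \dist(a,z)\le i\le 2\},\\
M(b)&:=\{(z,2-\dist(b,z)): z\in W(b) \text{ and } \dist(b,z)\le 2\}.
\end{align*}
So $|L(a)|\le 3m$ and $|M(b)|\le m$. If $(z,i)\in L(a)\cap M(b)$, then $z$ links
$a$ and $b$. This intersection is nonempty, since $z^*\in W(a)\cap W(b)$ by
Remark~\ref{link-rem}.

Grow a search tree of sets, starting from $\emptyset$. If a set $Q$ has size less
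than $m$ and is disjoint from some $L(a)$, then fix one such $a$ and give $Q$ a
child $Q+q$ for each $q\in L(a)$. For each $b\in B$, we can walk down to a leaf
$Q$ while staying inside $M(b)$. Either $|Q|<m$ or $Q=M(b)$, and in both cases
$Q$ meets every $L(a)$. So each pair in $A\times B$ is linked by a vertex that
appears in the search tree, which has at most $(3m+1)^m$ nodes. Let $Z$ consist
of these vertices, over all classes $A$. This proves (i).

Now let $H$ be minimal, and let $uv$ be an edge of $H-Z$ across $X$. By (i), its
ends have a common neighbor $x\in Z$. So deleting $uv$ destroys some edge of $G$
other than $uv$. By symmetry, there is $w\in N(v)\setminus N[u]$ such that $v$ is
the only common neighbor of $u$ and $w$. It suffices to find $y\in Z$ adjacent to
$v$ but not to $u$. If $w\in Z$, then take $y=w$. Otherwise no vertex of $Z$
links $u$ and $w$, so they lie on the same side of the cut. Hence $vw$ is across
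$X$, and $v$ and $w$ have a common neighbor $y\in Z$. By our choice of $w$, this
$y$ is not adjacent to $u$.
\end{proof}

Assume from now on that $H$ is connected. The \emph{parent} of a vertex $v$,
other than the first, is the last vertex of $U(v)$. This defines a rooted tree
$R$ on $V$, the usual elimination tree. Its subtree at $v$ has vertex set $D_v$.
The sets $D_c$, for children $c$ of $v$, are the components of $H[D_v]-v$, and
each child has $U(c)\subseteq U[v]$. A cut is \emph{local at $v$} if it is a
union of some of the sets $\{v\}$, $V\setminus D_v$, and $D_c$ for children $c$.
Such a cut is covered by $U[v]$.

Fix a class $\HH$ as in Theorem~\ref{easy-thm}. \emph{Bounded} will mean bounded
by a constant that depends only on $\HH$ (and, in Lemma~\ref{layout-lem}, on
$r$). The next lemma says where the vertices adjacent to two hubs can lie.

\begin{lem}
\label{token-lem}
Each connected $H\in\HH$ has an order of bounded width as follows. For each
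$Z\subseteq V$ there is $Z_1\supseteq Z$, with $|Z_1|$ bounded in terms of $|Z|$,
such that (T1) and (T2) hold. Here a \emph{token} is a vertex outside $Z_1$ with
at least two neighbors in $Z$.
\begin{enumerate}
\item[(T1)] Each token $a$ has $U(a)\subseteq N(a)$. If $p\in U(a)\setminus Z_1$,
then $p$ is the parent of $a$, and $a$ is the only neighbor of $p$ in $D_a$.
\item[(T2)] Tokens in the same component of $H-Z_1$ have the same neighbors in
$Z$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Case (a).} Take a path decomposition with bags of size at most 4, in
which no two vertices have the same first bag. Order the vertices by their first
bags. Let $Z_1$ be the union of the first and last bags of all vertices in $Z$.
Let $C$ be a component of $H-Z_1$ containing a token $a$. The bags meeting $C$
form an interval, which includes no first or last bag of a vertex in $Z$. So all
of these bags meet $Z$ in the same set $S$. This set precedes $C$ and contains
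all neighbors of $C$ in $Z$. If $|S|=3$, then $C=D_a=\{a\}$ and
$U(a)=N(a)\subseteq S$, and we are done.

So assume $S=\{x,y\}$. Now (T2) holds for $C$, and $x,y\in U(a)$. Suppose that
$U(a)$ has a third vertex $p$. If $p$ has a neighbor in $D_a-a$, then both $a$
and $p$ have neighbors after $a$. So the first bag of the vertex just after $a$
contains that vertex as well as $a,p,x,y$, which is impossible. Thus $a$ is the
only neighbor of $p$ in $D_a$. If $p$ is not the parent of $a$, then
$p\in U(x)\cup U(y)\subseteq Z_1$.

\textbf{Case (b).} Take an order of width at most 2, and let $Z_1:=U[Z]$. A token
$a$ comes after its neighbors in $Z$, since $a\notin U[Z]$. So $U(a)$ consists of
two such neighbors, which gives (T1). The component of $H-Z_1$ containing $a$
lies in $D_a$, so $a$ is its first vertex. Thus each component has at most one
token, which gives (T2).

\textbf{Case (c).} Take any order of width at most $k$. At most $t\binom{|Z|}2$
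vertices have two neighbors in $Z$, and we put all of them in $Z_1$.
\end{proof}

The heart of our algorithm is the following lemma.

\begin{lem}
\label{layout-lem}
Let $H\in\HH$ be a connected minimal root of $G$, and let $T$ be a layout that is
$r$-simple in $G$. There is a layout $P$ of $V$ such that
\begin{enumerate}
\item[(P1)] each cut of $P$ is covered by a set of bounded size; and
\item[(P2)] for each cut $X$ of $T$ there is a set $Z^*$ of bounded size such that
every $u\in X$ and $w\notin X$ are separated by a cut of $P$ that is controlled
by $Z^*$.
\end{enumerate}
\end{lem}

It may help to see first how this lemma will be used. We can compute $T$ from
$G$, but $H$ may have big matchings across the cuts of $T$. In contrast, $H$ is
easy to describe along $P$, but we do not know $P$. By (P2), each cut of $T$
breaks $P$ into pieces that, as far as $G$ can tell, interact only through a few
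hubs. So the loose ends of these pieces come in boundedly many types, and ends of
the same type are interchangeable. Working up $T$, we only count the loose ends
of each type, and at the end Lemma~B assembles the pieces.

\begin{proof}[Proof of Lemma~\ref{layout-lem}.]
Use the order from Lemma~\ref{token-lem}. Call $a$ a \emph{joint} if
$U(a)\subseteq N(a)$. A \emph{part} is a component of the forest formed from $R$
by deleting all joints, and its \emph{top} is its first vertex. If a part $Q$ has
top $q$, then $D_q\setminus Q$ is the union of the sets $D_a$ over joints $a$
with parent in $Q$. No edge of $H$ joins two of these sets.

For each part $Q$, take a copy $T_Q$ of the smallest subtree of $T$ containing
$Q$. For each joint $a$, take a copy $T_a$ of the smallest subtree of $T$
containing $a$ and its neighbors in $R$. For each edge $uv$ of $R$ not inside a
part, add a \emph{connecting edge} between two of these copies. Its end on the
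side of $u$ is the node $v$ of $T_u$ if $u$ is a joint, and is the node $u$ of
$T_Q$ if $u$ lies in a part $Q$. Its other end is defined symmetrically. This
gives a tree $P_0$. We identify each vertex $v$ with the node $v$ of $T_v$ or, if
$v$ lies in a part $Q$, of $T_Q$. So each edge of $P_0$ gives a cut, up to
complementation.

To form $P$, move each vertex of $V$ to a new leaf adjacent to its node, split
each node of degree more than 3 into nodes of degree 3, suppress nodes of degree
2, and subdivide one edge to get a root. All cuts of $P_0$ survive, up to
complementation, and each new cut is local at some vertex.

Fix a cut $X$ of $T$, other than $V$. Color each node of $T$, and thus each
vertex, by its side of the edge of $T$ that gives $X$. Take $Z$ from the Hub
Lemma, and take $Z_1$ and the tokens from Lemma~\ref{token-lem}. Every token is a
joint. A vertex is \emph{plain} if it is neither a token nor in $Z_1$. The Hub
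Lemma and (T2) give the following.
\begin{enumerate}
\item[$(*)$] Each bichromatic edge of $H-Z_1$ joins a token to a plain vertex,
and its ends have a common neighbor in $Z$.
\end{enumerate}
Let $Z_2:=U[Z_1]$, and call a part \emph{bad} if it meets $Z_2$. Form $Z_3$ from
$Z_2$ by adding $U(q)$ for the top $q$ of each bad part. Both $|Z_3|$ and the
number of bad parts are bounded.

\begin{clm}
\label{P1-clm}
Property (P1) holds.
\end{clm}
\begin{clmproof}
The cuts given by connecting edges, and by edges of the trees $T_a$, are local.
So consider an edge of some $T_Q$, and let $q$ be the top of $Q$. Since $X$ was
arbitrary, we may assume that this is the copy of the edge giving $X$. Its cut
divides $Q$ by color, and puts each $D_a$, for a joint $a$ with parent in $Q$, on
the side of that parent. We show that $Z_2\cup U(q)$ covers this cut.

Each edge leaving $D_q$ meets $U(q)$. Each bichromatic edge inside $Q$ meets
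$Z_1$, by $(*)$. Every other edge across the cut joins some $u\in Q$ to some
$D_a$, where the parent $p$ of $a$ differs in color from $u$. Here
$u\in U(a)\subseteq U[p]$. If $u\notin Z_2$, then none of $u,a,p$ lies in $Z_1$,
and $a$ is not a token, by (T1). So $uap$ is a path of plain vertices, which
contradicts $(*)$.
\end{clmproof}

\begin{clm}
\label{plain-clm}
If $c$ and its parent $p$ are plain, and $c$ is not in a bad part, then $c$ and
$p$ have the same color.
\end{clm}
\begin{clmproof}
By $(*)$, it suffices to find a $c,p$-walk of plain vertices in $H$. If $c$ is a
joint, then $cp\in E(H)$. So assume $c$ lies in a part $Q$ with top $q$, and take
a $c,p$-path in $H[D_q\cup\{p\}]$. All vertices of $Q\cup\{p\}$ are plain. Each
maximal subpath outside $Q\cup\{p\}$ lies in $D_a$, for some joint $a$ with
parent in $Q$. It is preceded and followed by distinct vertices of
$U(a)\setminus Z_1$, so $a$ is not a token. Also $a\notin Z_1$, since its parent
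is not in $Z_2$. Thus $a$ is plain, and we replace the subpath by $a$.
\end{clmproof}

\begin{clm}
\label{child-clm}
If $a$ is a token outside $Z_3$, and $c$ is a child of $a$, then each neighbor
$u$ of $a$ in $D_c$ has the color of $c$.
\end{clm}
\begin{clmproof}
Each vertex $v$ on the $c,u$-path in $R$ has $a\in U(v)$. So this path avoids
$Z_1$ and the tops of bad parts. Since $a$ is a joint, it avoids bad parts
entirely. If it contains a token, then (T1) implies that $u=c$. Otherwise we
apply Claim~\ref{plain-clm} to each of its edges.
\end{clmproof}

Now color $P_0$. If $a$ is a plain joint, then all of $T_a$ gets the color of
$a$. Every other copy inherits its coloring from $T$. So each vertex of $V$ keeps
its color. To prove (P2), it suffices to find a set $Z^*$ of bounded size that
controls the cut of every bichromatic edge of $P_0$.

\begin{clm}
\label{connect-clm}
The cut of each bichromatic connecting edge is controlled by $Z_3$.
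\end{clm}
\begin{clmproof}
Consider the connecting edge for a vertex $c$ and its parent $p$. Its cut is
$D_c$, which is covered by $U(c)$. If $c\in Z_1$, or $p\in Z_1$, or $c$ is the
top of a bad part, then $U(c)\subseteq Z_3$. So assume none of these holds. The
end of our edge on the side of a plain vertex has the color of that vertex. The
end on the side of a token has the color of the other vertex in $\{c,p\}$. Thus
the edge is monochromatic if exactly one of $c$ and $p$ is a token. If neither
is, then it is monochromatic by Claim~\ref{plain-clm}. If both are, then
$cp\in E(H)$, and it is monochromatic by $(*)$.
\end{clmproof}

\begin{clm}
\label{token-clm}
If $a$ is a token outside $Z_3$, then the cut of a bichromatic edge of $T_a$ is
controlled by $Z_1$.
\end{clm}
\begin{clmproof}
This cut places $a$, each $D_c$, and $V\setminus D_a$ according to the colors of
$a$, of the child $c$, and of the parent of $a$. By (T1), every edge of $H-Z_1$
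across the cut is incident to $a$. By (T1) and Claim~\ref{child-clm}, each vertex
of $N[a]\setminus Z_1$ is placed according to its own color.

Suppose that $uw$ is an edge of $G$ across this cut, and that no vertex of $Z_1$
links $u$ and $w$. Since $Z$ controls $X$, the vertices $u$ and $w$ have the same
color. So they do not both lie in $N[a]$. They are joined by a path of length at
most 2 in $H-Z_1$, which must contain $a$. So we may assume that $u=a$ and that
the path is $avw$. Now $av$ is across the cut, so $v$ differs in color from $a$,
and thus from $w$. By $(*)$, one of $v$ and $w$ is a token, and they have a
common neighbor $z\in Z$. By (T2), also $z\in N(a)$. So $z$ links $a$ and $w$, a
contradiction.
\end{clmproof}

Parts that are not bad are monochromatic, by Claim~\ref{plain-clm}. So each
bichromatic edge not handled by Claims~\ref{connect-clm} and~\ref{token-clm} lies
in $T_Q$ for a bad part $Q$, or in $T_a$ for a joint $a\in Z_3$. There are
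boundedly many of these trees, and each has at most one bichromatic edge. We form
$Z^*$ from $Z_3$ by adding, for each such edge, a cover given by
Claim~\ref{P1-clm}.
\end{proof}

It remains to turn Lemma~\ref{layout-lem} into an algorithm.

\begin{proof}[Proof of Theorem~\ref{easy-thm}.]
We can treat components separately, so assume that $G$ is connected and has
$n\ge 2$ vertices. A root in $\HH$ has a layout with all cuts local, formed from
$R$ by adding leaves and splitting nodes. A cut controlled by $Z$ is
$4^{|Z|}$-simple in $G$, since adjacency across it depends only on distances to
$Z$, truncated at 3. So Lemma~A either lets us reject $G$, or gives a layout $T$
that is $r$-simple in $G$, with $r$ bounded.

Suppose for now that $G$ has a root in $\HH$. Since $\HH$ is closed under
subgraphs, it contains a minimal root $H$. Take the order and the layout $P$ from
Lemmas~\ref{token-lem} and~\ref{layout-lem}. We use these to design a
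certificate, and afterward show how to search for one.

For each $z\in V$, classify the vertices $a$ by the function
$\min\{\dist(a,\cdot),3\}$ on $W(z)$. A \emph{patch with hub $z$} is an ordered
pair $(A,B)$ of these classes, possibly equal, such that $|A\cup B|\ge 2$ and $z$
is the unique vertex of $W(z)$ at which the two functions sum to at most 2. Each
vertex is the hub of boundedly many patches. By Remark~\ref{link-rem}, distinct
vertices $a$ and $b$ satisfy $(a,b)\in A\times B$ for some patch with hub $z$ if
and only if $z$ is the first vertex linking them. In particular, the patches
determine $E(G)$. A cut \emph{splits} $(A,B)$ if $A\cup B$ meets both of its
sides. In this case the cut separates some pair in $A\times B$, so
Remark~\ref{link-rem} gives the following.
\begin{enumerate}
\item[$(**)$] If $Z$ controls a cut, then every patch split by that cut has its
hub in $W(Z)$.
\end{enumerate}

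For each node $s$ of $P$, list the patches split by $V_s$. Also partition $V_s$
according to neighborhoods in $H$ outside $V_s$, and number the resulting
\emph{cells} starting from 1. By (P1) and $(**)$, both the length of the list and
the number of cells are bounded. Give each node a \emph{label} as follows. At an
internal node, the label records
\begin{enumerate}
\item[(1)] which cells of the left child are joined in $H$ to which cells of the
right child, and which cell of the node contains each cell of a child; and
\item[(2)] the lengths of the lists at the node and its two children, and which
of their positions have equal entries.
\end{enumerate}
At a leaf $v$, the label records the length of the list. It marks the position of
$(A,B)$ as an \emph{$A$-position} if $v\in A$, and as a \emph{$B$-position} if
$v\in B$.

These labels come from a finite alphabet that depends only on $\HH$. Every binary
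tree labeled from this alphabet describes, by (1), a graph $H'$ on its leaves.
The equalities in (2) generate an equivalence relation on list positions, whose
classes we call \emph{tracks}. Call a labeled tree \emph{valid} if $H'\in\HH$,
and two leaves are adjacent in $(H')^2$ precisely when some track has an
$A$-position at one of them and a $B$-position at the other. The list positions
holding a given patch form a single track, so $P$ is valid.

The class $\HH$ is defined by finitely many forbidden minors~\cite{RS} and at
most one forbidden subgraph. So validity is expressible in monadic second-order
logic on labeled binary trees. Every such property is recognized by a finite
bottom-up tree automaton~\cite{Doner,TW}; fix one for validity.

A \emph{symbol} is a state of this automaton together with a list of distinct
\emph{names}, drawn from an infinite supply. A \emph{rule} is a production
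$N\to N_1N_2$ or $N\to v$, for symbols $N,N_1,N_2$ and $v\in V$, together with a
label. We require that the states and label form a transition of the automaton,
and that the lists have exactly the lengths and equalities recorded in the label.
A rule \emph{creates} each name that occurs on its right side but not on its
left. A \emph{kit} is a finite multiset of rules that satisfies three conditions.
\begin{enumerate}
\item[(K1)] Each $v\in V$ is produced by exactly one rule. Distinct vertices are
adjacent in $G$ precisely when some name has an $A$-position in the rule of one
and a $B$-position in the rule of the other.
\item[(K2)] Each name that occurs is created by exactly one rule.
\item[(K3)] The hypotheses of Lemma~B hold for some symbol $N_0$ with an
accepting state and an empty list.
\end{enumerate}
This definition mentions neither $H$ nor $P$. Running the automaton on $P$, with
the patches as names, gives a kit $K$ with one rule for each of the $2n-1$ nodes
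of $P$. The converse holds too.

\begin{clm}
\label{sound-clm}
If $G$ has any kit, then $G$ has a root in $\HH$.
\end{clm}
\begin{clmproof}
By Lemma~B, we can arrange the rules as a labeled binary tree with leaf set $V$.
The automaton accepts this tree, so it is valid, and it describes some
$H'\in\HH$. Positions on the same track hold the same name. Conversely, since
$N_0$ has no names, we can follow any occurrence of a name up its track to a rule
that creates it. This rule is unique by (K2), so all occurrences of a name lie on
one track. Now validity and (K1) give $(H')^2=G$.
\end{clmproof}

For $L\subseteq K$, let $V(L)$ be the set of vertices produced by rules in $L$.
Let $\lambda(L)$ be the number of names occurring both in $L$ and in
$K\setminus L$. The function $\lambda$ is symmetric and submodular.

\begin{clm}
\label{build-clm}
We can build $K$ from single rules by repeatedly taking the union of two disjoint
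sets, so that for each set $L$ that arises, $\lambda(L)$ is bounded and $V(L)$ is
either empty or a cut of $T$.
\end{clm}
\begin{clmproof}
Fix a node $t$ of $T$, and take $Z^*$ from (P2) for $V_t$. Delete each edge of
$P$ whose cut is controlled by $Z^*$, and let $L$ consist of the rules in the
components that meet $V_t$. Now $V(L)=V_t$. Each name counted by $\lambda(L)$ is
a patch split by the cut of a deleted edge. So $\lambda(L)$ is bounded, by
$(**)$.

For the root $t$ of $T$, let $L_t:=K$. For each other $t$, among all $L$ with
$V(L)=V_t$, choose $L_t$ to minimize $\lambda$ and, subject to this, to be
smallest. If $s$ is a child of $t$, and $s'$ is its sibling, then
\begin{align*}
\lambda(L_s\cap L_t)+\lambda(L_s\cup L_t)&\le\lambda(L_s)+\lambda(L_t),\\
\lambda(L_s\setminus L_{s'})+\lambda(L_{s'}\setminus L_s)&\le
\lambda(L_s)+\lambda(L_{s'}).
\end{align*}
By our choice of these sets, $L_s\subseteq L_t$ and $L_s\cap L_{s'}=\emptyset$.

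Form $M_t$ from $L_t$ by removing the sets of its children or, if $t$ is a leaf,
the rule that produces $t$. So $V(M_t)=\emptyset$ and $\lambda(M_t)$ is bounded,
and it remains to build $M_t$. Working up $P$ builds $K$ through sets $L$ with
$\lambda(L)$ bounded, since the lists have bounded length. Intersecting these
sets with $M_t$ builds $M_t$, and $\lambda(L\cap M_t)\le\lambda(L)+\lambda(M_t)$.
\end{clmproof}

Let $c$ be the bound on $\lambda$ in Claim~\ref{build-clm}. A \emph{partial kit}
is a multiset $L$ of rules, with at most $c$ names numbered and declared
\emph{open}, that satisfies the following. (A symbol is open if all its names
are.) The set $V(L)$ is empty or a cut of $T$, and (K1) holds for $G[V(L)]$. No
name is created twice, and each name of $L$ that is not open is created. Each
symbol that is not open has imbalance 0. The \emph{signature} of $L$ records
\begin{itemize}
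\item the set $V(L)$, and which open names have been created;
\item the imbalance of each open symbol;
\item for each set of open symbols, which open symbols are reachable from it in
$L$, and whether all rules of $L$ are; and
\item the set of triples $(N_G(v)\setminus V(L),A_v,B_v)$ over $v\in V(L)$, where
$A_v$ and $B_v$ are the sets of open names in $A$-positions and in $B$-positions
of the rule of $v$.
\end{itemize}
We keep only signatures with all imbalances between $-4n$ and $4n$. Since $T$ is
$r$-simple and the number of open symbols is bounded, there are $n^{O(1)}$ of
these.

To \emph{merge} two partial kits, identify some open names of one with distinct
open names of the other, keep all other names distinct, take the union, and
declare some names no longer open. The two partial kits share only open names and
open symbols. So their signatures, together with these boundedly many choices,
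determine in polynomial time whether the result is a partial kit and, if so, its
signature. In particular, the triples let us check (K1) for pairs with one vertex
in each partial kit.

Our algorithm starts with the signatures of all partial kits that have one rule,
and closes this set under merging. This takes polynomial time. It accepts if it
finds a signature that has $V(L)=V$, has no open names, and shows that (K3)
holds. If it accepts, then $G$ has a kit, so $G$ has a root in $\HH$ by
Claim~\ref{sound-clm}. Conversely, suppose that $G$ has a root in $\HH$. Each set
$L$ in Claim~\ref{build-clm} is a partial kit, when we take as open the names it
shares with $K\setminus L$. So the algorithm finds the signature of $K$, and it
accepts.
\end{proof}

The exponent in our running time is a very large constant, and we have not tried
to reduce it. We also do not settle the case of treewidth 3. The only step that
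fails there is Lemma~\ref{token-lem}. For example, many components of
$H-\{x,y,z\}$ may each contain vertices adjacent to different pairs of $x,y,z$.
Together these vertices form a clique in $H^2$ of just the type described
in~\cite{Cranston}.

\section*{Acknowledgments}
Besides the idea taken from~\cite{Cranston}, this paper borrows several
techniques. The sets $W(v)$ are a form of the weak reachability of Kierstead and
Yang~\cite{KY}. The search tree in the Hub Lemma reproves a version of the
classical fact that intersecting families of small sets have bounded
kernels~\cite{CK}. Item (1) in our labels is Wanke's encoding~\cite{Wanke}. Using
cliques as barriers between the bins of a \textsc{3-Partition} instance is in the
spirit of Bodlaender and de Fluiter~\cite{BdF}.

\end{document}
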